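\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\aM}{\boldsymbol{M}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1:}}
\newenvironment{pf}{\head{Proof}}{\quad$\Box$\par\smallskip}

\begin{document}

\title[Projective BGG solutions and parallel transport]
{Projective BGG solutions, polynomials, and radial parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \v Cap, Gover and Hammerl states that, on any projective
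manifold, a normal solution of a first BGG equation is given in
generalised homogeneous coordinates by the same polynomials as a
solution on the projective sphere. We give a short proof. A tractor
frame is transported along the geodesics from a point, and the
coordinates are defined as the components of the canonical tractor in
this frame. Polynomiality then holds by construction, and the inverse
function theorem supplies the diffeomorphism with the model. The
frames and coordinates are exactly those of the original theorem. For
the equations on densities the method also shows that normality is not
needed.
\end{abstract}

\maketitle

\section{Introduction}

On a homogeneous space the solutions of an invariant overdetermined
equation can often be written down algebraically, and their zero sets
can then be studied by algebraic means. One would like to know how much
of this survives in the presence of curvature. For a projective manifold
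$(M^n,p)$ the relevant equations are the first BGG equations
\cite{CSS}, and the homogeneous model is the sphere $\Sn$ of rays in
$\R^{n+1}$. \v Cap, Gover and Hammerl \cite{CGH1} answered the question
for the normal solutions, which are those that come from parallel
tractors. Around each point they found canonical frames and coordinates
in which every normal solution is a homogeneous polynomial system, and
the same system solves the equation on $\Sn$. This is their main
theorem, \cite[Theorem 2.10]{CGH1}. Our purpose is to give a simpler
proof of it.

Let us recall the existing arguments. In \cite{CGH1} a local
diffeomorphism with the model is built from the exponential map of the
Thomas cone. An adapted frame is constructed along the cone geodesics,
the components of a parallel tractor are shown to obey the same system
of ODE as on the model, and a change of frame makes them constant. The
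shortest proof known to us is the later one in
\cite[Section 2]{CGH2}, which is close to the comparison lemma
\cite[Lemma 2.6]{CGH3}. There one flows along constant vector fields on
the Cartan bundle to get a chart and a local section. The equation of
parallel transport is integrated in this section, and its solution is
polynomial because it is the exponential of a nilpotent operator.
Further steps compare the result with the model and recover the
homogeneous coordinates. That approach covers all parabolic geometries,
which we do not attempt here.

In each of these proofs the diffeomorphism is fixed first, and one must
then find out what parallel transport looks like in terms of it. We
proceed in the opposite order. Parallel transport from a point $q$
trivialises the tractor bundle. In this trivialisation the canonical
tractor $X$ is a map to $\R^{n+1}\setminus\{0\}$, and we take its ray
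as the definition of the map to $\Sn$. A normal solution is a parallel
tractor contracted with copies of $X$, so it is visibly a polynomial in
the components of $X$. All that remains is to differentiate $X$, once
to see that the map is a local diffeomorphism, and once more to see
that it takes geodesics to great circles. The whole proof is Lemma
\ref{chart} and Theorem \ref{main}. It uses neither the Cartan bundle
nor the connection on the cone, no ODE is solved or compared with one
on the model, and there is no change of frame. In Proposition
\ref{same} we check that our frames and coordinates are those of
\cite{CGH1}, so nothing has been weakened by the change of definition.

The ingredients are not new. Radially parallel frames are the radial
gauge of gauge theory, and along each geodesic our map is Cartan's
development \cite{Cartan,Sharpe}. Closest to our starting point is the
remark following \cite[Corollary 2.6]{CGH1}. It notes, as a consequence
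of the construction there, that the normal frame is radially parallel
and that the coordinates are the components of $X$. A radially
horizontal section, obtained from the flows, also appears in the proof
of \cite[Lemma 2.6]{CGH3}. What we add is that these properties can
serve as the definition, and that the constructions leading to them can
then be omitted.

The argument needs only a small part of the equation for a parallel
tractor. In Section \ref{examples} we use this to show that every
solution of a first BGG equation on densities is polynomial, whether or
not it is normal; see Theorem \ref{dens}. That section is not needed
for the main theorem.

\section{Polynomial systems from parallel transport}

The first two subsections fix standard notation. All our statements
are local, so we assume that $M$ is oriented. Throughout $n\geq 2$,
$G=SL(n+1,\R)$, and $P\subset G$ is the stabiliser of the ray
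$[1:0:\dots:0]$. Indices are numerical, with $A,B=0,\dots,n$ and
$i=1,\dots,n$, and repeated indices are summed.

\subsection{Tractors on a projective manifold}

We follow \cite{BEG}. Let $p$ be a class of torsion-free connections on
$M$ with the same unparametrised geodesics, and let $\cE(w)$ be the
bundle of projective densities of weight $w$. The tractor bundle $\cT$
fits into an exact sequence
\[
0\to\cE(-1)\stackrel{X}{\to}\cT\stackrel{Z}{\to}TM(-1)\to 0,
\]
and $X\in\Gamma\cT(1)$ is called the canonical tractor. A {\em scale}
is a positive section of $\cE(1)$. It trivialises the density bundles,
singles out the connection $\nabla\in p$ that preserves it, and splits
$\cT$ as $TM\oplus\R$ with $X=(0,1)$. The tractor connection is then
\begin{equation}\label{conn}
\nabla_u(\nu,\rho)=\big(\nabla_u\nu+\rho u,\ d\rho(u)-\Rho(u,\nu)\big),
\end{equation}
where $\Rho$ is the projective Schouten tensor. This connection does
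not depend on the scale, and it preserves a volume form on $\cT$. A
frame of $\cT$ is {\em adapted} if it has unit volume and its first
element is a positive multiple of $X$.

Write $\aM\subset\cT$ for the ray bundle of positive multiples of $X$.
Sections of $\cE(w)$ are the same as functions on $\aM$ that are
homogeneous of degree $w$. On the model we have
$\cT=\Sn\times\R^{n+1}$ with the trivial connection, and
$\aM=\R^{n+1}\setminus\{0\}$. There the components of $X$ are the
standard coordinates.

\subsection{First BGG equations and their normal solutions}\label{bgg}

Every irreducible representation of $G$ can be realised on the
covariant tensors of some Young symmetry $r_1\geq\dots\geq r_n\geq0$,
taken to be symmetric along each row. Put $k=\sum r_i$, $r=r_1$ and
$s=k-r$, and let $\cV\subset\bigotimes^k\cT^*$ be the corresponding
tractor bundle. Its irreducible quotient is the weighted tensor bundle
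$\cB^0=\cE(r_2,\dots,r_n)(k)$. As in the statement of
\cite[Theorem 2.10]{CGH1}, we regard $\cB^0$ as a subbundle of
$(\bigotimes^s\cT^*)(r)$, so that the projection $\Pi:\cV\to\cB^0$
fills the first row with $X$:
\begin{equation}\label{Pi}
\Pi(I)=I(\underbrace{X,\dots,X}_{r},\,\cdot\,,\dots,\,\cdot\,).
\end{equation}

A covector $\alpha$ acts on $\cT$ by $\alpha\bullet T=\alpha(ZT)X$, and
hence on $\cV$ as a derivation. The Kostant codifferential on
$\cV$-valued one-forms and two-forms is, up to sign,
\begin{equation}\label{kostant}
\partial^*(\alpha\otimes V)=\alpha\bullet V,\qquad
\partial^*(\alpha\wedge\beta\otimes V)
=\beta\otimes(\alpha\bullet V)-\alpha\otimes(\beta\bullet V).
\end{equation}
The first BGG operator $D$ is defined as follows \cite{CSS,CD}. Each
$\tau\in\Gamma\cB^0$ has a unique lift $L\tau\in\Gamma\cV$ with
$\partial^*\nabla L\tau=0$, and $D\tau$ is the class of $\nabla L\tau$
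in $\ker\partial^*/\operatorname{im}\partial^*$. If $I$ is parallel
then $L\Pi(I)=I$ by uniqueness, and so
\begin{equation}\label{normal}
D\Pi(I)=0.
\end{equation}
Solutions of this form are called {\em normal}. In this section
\eqref{normal} is the only property of $D$ that we use.

\subsection{Normal frames and homogeneous coordinates}\label{frames}

Fix $q\in M$ and an adapted frame $e_0,\dots,e_n$ of $\cT_q$. Let $U$
be a normal neighbourhood of $q$ for the connection of some scale.

\head{Definition} The {\em normal frame} $f_0,\dots,f_n$ of $\cT|_U$ is
obtained from $e_0,\dots,e_n$ by parallel transport along the radial
geodesics from $q$. The {\em generalised homogeneous coordinates} are
the densities $x^A\in\Gamma\cE(1)$ determined by
\begin{equation}\label{X}
X=x^Af_A.
\end{equation}
We put $\psi=[x^0:\dots:x^n]:U\to\Sn$.

\smallskip

The frame is smooth, by smooth dependence of parallel transport on the
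path. Parallel transport is unaffected by reparametrisation, so the
germs at $q$ of all these objects depend only on $p$ and the frame
$e_A$. Since $x^0(q)>0$, we may assume that $x^0>0$ on $U$.

\begin{lemma}\label{chart}
After shrinking $U$, the map $\psi$ is a diffeomorphism onto an open
set $U'\subset\Sn$. Under $\psi$ the geodesics through $q$ correspond
to the great circles through $\psi(q)$.
\end{lemma}

\begin{pf}
Work in the scale, so that $x=(x^0,\dots,x^n)$ is a function on $U$.
Along a geodesic $\gamma$ with $\gamma(0)=q$ and $\dot\gamma(0)\neq0$,
formula \eqref{conn} gives
\begin{equation}\label{dX}
X=(0,1),\qquad \nabla_{\dot\gamma}X=(\dot\gamma,0),\qquad
\nabla_{\dot\gamma}\nabla_{\dot\gamma}X=-\Rho(\dot\gamma,\dot\gamma)X.
\end{equation}
The normal frame is parallel along $\gamma$, so these three tractors
have components $x$, $\dot x$ and $\ddot x$. The first two are linearly
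independent, which says that $d\psi(\dot\gamma(0))\neq0$. Thus
$d\psi_q$ is an isomorphism, and the inverse function theorem applies.
The third is a multiple of the first, so $x\wedge\dot x$ is constant.
Hence $x$ stays in a fixed plane, and $\psi\circ\gamma$ runs along a
great circle. Every great circle through $\psi(q)$ occurs, as $d\psi_q$
is onto.
\end{pf}

Viewed as homogeneous functions, the $x^A$ form an $\R_+$-equivariant
map $\Psi:\aM|_U\to\R^{n+1}\setminus\{0\}$ covering $\psi$. It is
therefore a diffeomorphism onto the cone over $U'$. We set
$\phi=\psi^{-1}$ and $\Phi=\Psi^{-1}$.

\subsection{The fundamental theorem}

We can now prove the result. Part (i) is the essential assertion of
\cite[Corollary 2.6]{CGH1}, and parts (ii) and (iii) are
\cite[Theorem 2.10]{CGH1}.

\begin{theorem}\label{main}
Let $(M,p)$ be a projective manifold. Fix $q\in M$ and an adapted frame
at $q$, and let $f_A$, $x^A$, $\phi$ and $\Phi$ be as above.

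{\rm (i)} A parallel section $I$ of any tractor bundle has constant
components in the normal frame. These are the components, in the
standard frame, of a parallel tractor $I'$ on $\Sn$.

{\rm (ii)} Let $\tau\in\Gamma\cE(r_2,\dots,r_n)(k)$ be a normal solution
of $D\tau=0$. Its components in the normal frame are homogeneous
polynomials of degree $r_1$ in $x^0,\dots,x^n$.

{\rm (iii)} The pull backs of these components by $\Phi$ are the same
polynomials in the standard coordinates of $\R^{n+1}$. They are the
components, in the standard frame, of a solution $\tau'$ of $D\tau'=0$
on $\Sn$.
\end{theorem}

\begin{pf}
Both $I$ and the frame are parallel along each radial geodesic, so the
components of $I$ everywhere equal their values at $q$. On the model a
tractor with constant components is parallel. This proves (i).

Now let $\tau=\Pi(I)$ with $I$ parallel. Substituting \eqref{X} into
\eqref{Pi} gives
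\begin{equation}\label{poly}
\tau_{B_1\cdots B_s}
=I_{A_1\cdots A_rB_1\cdots B_s}\,x^{A_1}\cdots x^{A_r},
\end{equation}
and the coefficients are constant by (i). This proves (ii).

Since $\Phi$ is the inverse of $(x^0,\dots,x^n)$, the functions
$\Phi^*x^A$ are the standard coordinates, that is, the components of
$X$ on the model. So \eqref{poly} pulls back to the components of
$\tau':=\Pi(I')$, and $D\tau'=0$ by \eqref{normal}.
\end{pf}

\head{Remark} The versions for adapted frames follow at once. By
\eqref{X}, the frame
\begin{equation}\label{adapted}
X/x^0,\ f_1,\ \dots,\ f_n
\end{equation}
differs from the unit volume frame $f_A$ by a unipotent matrix, so it
is adapted. The matrix depends only on the ratios $x^i/x^0$. Hence the
components of $I$ in \eqref{adapted}, composed with $\phi$, are those
of $I'$ in the corresponding frame on $\Sn$. This is
\cite[Theorem 2.5]{CGH1}. In the scale $x^0$, the equations
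\eqref{poly} with all $B_j\geq1$ give the components of the tensor
$\tau$ in the frame $Zf_1,\dots,Zf_n$ of $TM$. With Lemma \ref{chart},
this is \cite[Corollary 2.7]{CGH1}.

\subsection{Agreement with the cone construction}

In \cite{CGH1} the frame and the coordinates are defined through the
Thomas cone. We recall that definition, solely to confirm that Theorem
\ref{main} concerns the same objects.

Let $\pi:\aM\to M$ be the projection. Equip $\pi^*\cT$ with the pull
back of the tractor connection, and let $\zeta$ be its tautological
section. The map $w\mapsto\nabla_w\zeta$ identifies $T\aM$ with
$\pi^*\cT$. In this way $\aM$ acquires an affine connection with
$\nabla\zeta=\mathrm{id}$, and this is the Thomas cone
\cite[Section 5.2.6]{CSbook}.

For small $v\in\R^n$ let $c_v$ be the geodesic of $\aM$ starting at the
point $e_0$ with velocity $v^ie_i$. The diffeomorphism of \cite{CGH1}
is
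\[
\tilde\Phi(\lambda,\lambda v)=\lambda\,c_v(1),\qquad\lambda>0,
\]
and the coordinates there are the components of $\tilde\Phi^{-1}$. The
frame there consists, at $\pi(c_v(1))$, of the parallel translates
$\tilde f_i$ of the $e_i$ along $c_v$, together with
$\tilde f_0=\zeta(c_v(1))-v^i\tilde f_i$.

\begin{proposition}\label{same}
Over a neighbourhood of $q$ we have $\tilde f_A=f_A$ and
$\tilde\Phi=\Phi$.
\end{proposition}

\begin{pf}
In a scale write $c_v=hX$, with $h$ a positive function along
$\gamma=\pi\circ c_v$. The geodesic equation for $c_v$ is
$\nabla_{\dot\gamma}\nabla_{\dot\gamma}(hX)=0$. By \eqref{conn} its
first slot reads $h\nabla_{\dot\gamma}\dot\gamma+2\dot h\dot\gamma=0$,
so $\gamma$ is a reparametrised geodesic from $q$. Hence
$\tilde f_i=f_i$.

Since $c_v(t)=c_{tv}(1)$ and $\dot c_v=v^i\tilde f_i$, we have
$\tilde f_0=\zeta-t\dot c_v$ along $c_v$. This equals $e_0$ at $t=0$
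and has covariant derivative $\dot c_v-\dot c_v=0$, so
$\tilde f_0=f_0$. Thus $\zeta=f_0+v^if_i$ at $c_v(1)$, which means that
$\Psi(c_v(1))=(1,v)$. By equivariance $\Psi\circ\tilde\Phi$ is the
identity.
\end{pf}

\subsection{Zero loci and orbit types}

The components of a parallel tractor $I$ in an adapted frame at
$y\in M$ form a tensor on $\R^{n+1}$. Its orbits under $P$ and $G$ are
called the {\em $P$-type} and the {\em $G$-type} of $y$. We recover the
comparison on which the results of \cite{CGH1} about zero loci and
stratifications rest.

\begin{corollary}
The $G$-type of a parallel tractor $I$ is locally constant, and $\phi$
takes each $P$-type of $I'$ in $U'$ onto the same $P$-type of $I$ in
$U$. For a normal solution $\tau$, it takes the zero locus of $\tau'$
in $U'$ onto that of $\tau$ in $U$.
\end{corollary}

\begin{pf}
The first claim follows from Theorem \ref{main}(i), since the normal
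frame has unit volume. The second holds because $I$ and $I'$ have the
same components in the adapted frames \eqref{adapted}. The third
follows from Theorem \ref{main}(iii).
\end{pf}

\section{Examples: the equations on densities}\label{examples}

\subsection{Polynomiality without normality}

Take $\cV=S^k\cT^*$ with $k\geq1$, so that $\cB^0=\cE(k)$ and $D$ has
order $k+1$. By \eqref{dX}, along a geodesic $\gamma$ the tractors $X$
and $\nabla_{\dot\gamma}X$ span a parallel plane field $E$. To obtain
\eqref{poly} we needed only that the restriction of $I$ to $E$ is
parallel, and this turns out to hold for all solutions. The plane field
$E$ is the one used by Gover, Snell and Taghavi-Chabert to characterise
geodesics \cite[Theorem 1.1]{GST}. They also observed that certain
first integrals built from it do not require normality, in particular
for $k=2$ \cite[Theorem 6.6]{GST}. To our knowledge the following
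result has not been recorded.

\begin{theorem}\label{dens}
Let $\sigma\in\Gamma\cE(k)$ be any solution of $D\sigma=0$, and put
$H=L\sigma$. In the notation of Section \ref{frames}, we have on $U$
\[
\sigma=H_{A_1\cdots A_k}(q)\,x^{A_1}\cdots x^{A_k}.
\]
In particular $\psi$ identifies the zero locus of $\sigma$ in $U$ with
the part in $U'$ of an algebraic subset of $\Sn$.
\end{theorem}

\begin{pf}
Work in a scale, and let $\gamma$ be the radial geodesic from $q$ to
$y\in U$. The tractor $T=x^A(y)f_A$ is parallel along $\gamma$ and
equals $X$ at $y$. It therefore lies in $E$, so $ZT$ is a multiple of
$\dot\gamma$.

The equation $D\sigma=0$ says that
$\nabla H\in\operatorname{im}\partial^*$. By \eqref{kostant},
$\nabla_{\dot\gamma}H$ is then a sum of terms $\eta\bullet V$ with
$\eta=\beta(\dot\gamma)\alpha-\alpha(\dot\gamma)\beta$. Here
$\eta(\dot\gamma)=0$, so $\eta\bullet T=0$ and
\[
(\eta\bullet V)(T,\dots,T)=-k\,V(\eta\bullet T,T,\dots,T)=0.
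\]
Thus $H(T,\dots,T)$ is constant along $\gamma$. Its values at $y$ and
at $q$ are the two sides of the asserted formula at $y$.
\end{pf}

\subsection{A solution that is not normal -- Berger spheres}

Theorem \ref{dens} does cover solutions to which Theorem \ref{main}
does not apply. Let $g$ be a Berger metric on $S^3$ that is not round,
and work in the scale given by its volume form. Then
$\Rho=ag+b\,\theta\otimes\theta$ for constants $a$ and $b\neq0$, where
$\theta$ is the unit Killing one-form dual to the Hopf fibres. In
particular $\nabla\theta$ is skew and non-zero.

Regard covariant tensors as tractors by means of $Z$, and let $Y$ be
the cotractor $Y(\nu,\rho)=\rho$. Put $H=Y\otimes Y+\Rho$. By
\eqref{conn}, the tractor derivative $\nabla_uH$ equals the Levi-Civita
derivative
\[
\nabla_u\Rho
=b\,(\nabla_u\theta\otimes\theta+\theta\otimes\nabla_u\theta).
\]
Since $\alpha\bullet Y=-\alpha$ and $\alpha\bullet\theta=0$, this shows
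that $\nabla H$ is non-zero and is a constant multiple of
$\partial^*\big(d\theta\otimes(Y\otimes\theta+\theta\otimes Y)\big)$.
As $\partial^*\partial^*=0$, the density
$\sigma=\Pi(H)\in\Gamma\cE(2)$ satisfies $L\sigma=H$ and $D\sigma=0$.
It is not normal, because $L\sigma$ is not parallel.

\end{document}
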